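\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alp}{\boldsymbol{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\infty}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[2]{\medskip\noindent{\bf $\bullet$ Step #1: }{\it #2}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
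\newtheorem{remark}{Remark}

\title{\bf The Thermodynamic Limit of No-Photon Hartree--Fock QED.\\
A short proof, valid at every coupling.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the thermodynamic limit of Hainzl,
Lewin and Solovej for the Hartree--Fock approximation of no-photon Quantum
Electrodynamics with an ultraviolet cut-off. Without external field, the ground
state in a periodic box converges to the translation-invariant free vacuum. With
an external field, the energy shift converges to the minimum of the
Bogoliubov--Dirac--Fock functional, and the ground states converge along
subsequences to minimizers of it.

The proof rests on the fact that the self-consistent equation of the free vacuum
supplies its own Hardy-type inequality. This replaces Kato's inequality, holds in
every box, and removes the restriction $\alpha<4/\pi$ on the coupling constant.
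\end{abstract}

\section{Introduction}

Without photons, the electron-positron field $\Psi$ in an electrostatic potential
$\phi$ has the formal Coulomb-gauge Hamiltonian
\[
\mathbb H^\phi=\int\Psi^*D^0\Psi-\int\phi\rho
+\frac\alpha2\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,
\qquad \rho=\frac12\sum_{j=1}^4[\Psi_j^*,\Psi_j],
\]
where $D^0=-i\alp\cdot\nabla+m_0\beta$ is the Dirac operator. The vacuum ought to
be its ground state, but the Dirac sea has infinite negative energy. Hainzl,
Lewin and Solovej \cite{HLSo} resolved this difficulty for Hartree--Fock states.
They placed the system in a periodic box of side $L$, kept only the momenta below
a cut-off $\Lambda$, and studied the minimal energy $E_L(\phi)$ as $L\to\ii$.

For $0\le\alpha<4/\pi$ they obtained two limits \cite[Theorems 4 and 6]{HLSo}.
When $\phi=0$, the energy per volume converges and the minimizers tend to a
translation-invariant state, the \emph{free vacuum}. It fills the negative
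spectrum of a dressed Dirac operator $\cD^0$, which Lieb and Siedentop
\cite{LSie} had constructed for $\alpha\log\Lambda$ small. When $\phi\ne0$, the
difference $E_L(\phi)-E_L(0)$ converges to the minimum of the
Bogoliubov--Dirac--Fock (BDF) energy, a functional going back to Chaix and
Iracane \cite{CI}.

The proof in \cite{HLSo} uses a periodic Kato inequality and the convergence of
its best constant, two restricted minimization problems, estimates from
\cite{LSie}, the existence theory of \cite{HLS2}, a sixth-order resolvent
expansion based on \cite{HLS1}, a normal form for pairs of projectors, and a
localization in space with commutator bounds. We prove both limits, for every
$\alpha\ge0$, with none of these. Only textbook analysis is assumed.

\medskip

There are three ideas. The first concerns the exchange term. Write the symbol of
$\sgn\cD^0$ as $u_0\beta+\sum_j u_j\alpha_j$. The $\beta$-component of the
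self-consistent equation says that, inside the cut-off,
\[
\Big(|\cD^0|-\frac{\alpha}{2|x|}\Big)u_0=m_0,\qquad 0<u_0\le1 .
\]
In momentum space $1/|x|$ has a positive kernel, so the Schur test with weight
$u_0$ gives
\begin{equation}\label{intro}
\frac{\alpha}{2|x|}\le|\cD^0|-m_0 .
\end{equation}
The constant is exactly the one in front of the exchange energy, and the argument
is the same in a box. Hence any solution with $u_0\ge0$ is the unique global
minimizer, and Brouwer's theorem provides one. The instability for
$\alpha>4/\pi$ found in \cite{CIL} concerns the undressed vacuum, and does not
conflict with \eqref{intro}.

The second idea is to view all boxes as subspaces of step functions in a single
momentum space. A trial state in the box is then a compression $TQT^*$ of a trial
state in $\R^3$. The third is to prove the lower bound by cutting with a
finite-rank projector rather than with a function of $x$. No commutator appears,
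and the existence of a BDF minimizer comes out as a by-product.

\medskip

Several ingredients are borrowed. The expansion around the free vacuum is that of
\cite{HLSo}, where step functions also serve to identify weak limits. Inequality
\eqref{BBHS} is from \cite{BBHS}, the rank-one argument for projectors is Lieb's
\cite{Lieb}, and the density bound \eqref{dens} is \cite[Lemma 1]{HLS3}; we
reprove all three. That a positive solution forces an operator to be non-negative
is classical. Its closest use that we know is in BCS theory with $\widehat V\le0$,
where the gap equation produces a ground state \cite{HS} and translation
invariance of minimizers follows \cite{FHSS,DGHL}. For graphene, the dressing was
used in \cite{HLSp} to improve the constant obtained from Kato's inequality, and a
related supercell limit without exchange term is in \cite{CDL}. We have not found
\eqref{intro} in the literature.

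Section \ref{sec:model} contains the definitions and statements, and Section
\ref{sec:proofs} the proofs. Theorem numbers in \cite{HLSo} refer to the version
dated August 26, 2005.

\section{Model and main results}\label{sec:model}

Throughout, $\alpha\ge0$, $m_0>0$ and $\Lambda>0$ are arbitrary, and
$B=B(0,\Lambda)$. We write $\|\cdot\|_p$ for the norm of the Schatten class
$\gS_p$, and $|\cdot|$ for the Frobenius norm of a $4\times4$ matrix. The Fourier
transform is unitary.

\subsection{The energy on the torus}

Let $\bT_L=\R^3/L\Z^3$ and $\Gamma_L=(2\pi/L)\Z^3\cap B$. Let
$\gH_\Lambda^L\subset L^2(\bT_L,\C^4)$ be spanned by the plane waves
$e_k=L^{-3/2}e^{ik\cdot x}$, $k\in\Gamma_L$, with arbitrary spin. The periodic
Coulomb potential is
\[
W_L(x)=L^{-3}\sum_{k\in(2\pi/L)\Z^3}w_L(k)e^{ik\cdot x},\qquad
w_L(k)=\frac{4\pi}{|k|^2}\ \ (k\ne0),\qquad w_L(0)=\mu L^2,
\]
where the constant $\mu>0$ is fixed by $\min W_L=0$. We put
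$D_L(f,g)=\iint_{\bT_L^2}f(x)g(y)W_L(x-y)\,dx\,dy$. In the whole space,
$D(f,g)=4\pi\int\overline{\widehat f}\,\widehat g\,|k|^{-2}dk$ and
$\cC=\{f: D(f,f)<\ii\}$.

The external potential is $\phi=\alpha\,n*|\cdot|^{-1}$, with $n\in\cC$ real, so
that $\widehat n(-k)=\overline{\widehat n(k)}$. We assume that
\begin{equation}\label{hyp}
\widehat n\ \text{ is bounded, and continuous at almost every point, on }
\{|k|\le2\Lambda\},
\end{equation}
and define
\[
n_L(x)=\frac{(2\pi)^{3/2}}{L^3}\sum_{k\in(2\pi/L)\Z^3,\ |k|\le2\Lambda}
\widehat n(k)e^{ik\cdot x}.
\]
A Hartree--Fock state is an operator $\gamma$ on $\gH^L_\Lambda$ with
$-1/2\le\gamma\le1/2$, and $\rho_\gamma(x)=\tr_{\C^4}\gamma(x,x)$ is its density.
Its energy, up to an additive constant, is
\[
\E_L^\phi(\gamma)=\tr(D^0\gamma)-\alpha D_L(\rho_\gamma,n_L)
+\frac\alpha2D_L(\rho_\gamma,\rho_\gamma)
-\frac\alpha2\iint_{\bT_L^2}|\gamma(x,y)|^2W_L(x-y)\,dx\,dy .
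\]
We denote by $E_L(\phi)$ the minimum over this compact set of states.

\begin{remark}\rm
In \cite{HLSo}, $\widehat n$ is continuous on $B$ (we take this to include
boundedness, which the Riemann sums there require), and $n_L$ is summed over
$\Gamma_L$ only. That model is exactly ours for the density $n_\Lambda$ with
$\widehat{n_\Lambda}=\one_B\widehat n$, which satisfies \eqref{hyp}. The limiting
functional must then be formed with $n_\Lambda$, since the modes
$\Lambda<|k|<2\Lambda$ enter the BDF energy but are absent from the box. This
convention is implicit in \cite{HLSo}, whose proof uses $D_L(n_L,n_L)\to D(n,n)$.
\end{remark}

\subsection{The free vacuum}

Let $\gH_\Lambda$ be the space of functions in $L^2(\R^3,\C^4)$ with Fourier
support in $B$. Let $\A_\Lambda$ be the set of measurable Hermitian $4\times4$
matrix functions $f$ on $B$ with $-1/2\le f\le1/2$. The energy per volume of
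$f(-i\nabla)$ is
\[
\T(f)=\frac1{(2\pi)^3}\int_B\tr[D^0(p)f(p)]\,dp
-\frac{\alpha}{(2\pi)^5}\iint_{B^2}\frac{\tr[f(p)f(q)]}{|p-q|^2}\,dp\,dq .
\]

\begin{theorem}[The free vacuum]\label{thm:free}
The functional $\T$ has a unique minimizer $\bar f$ on $\A_\Lambda$, and
\begin{equation}\label{coerT}
\T(f)-\T(\bar f)\ge(2\pi)^{-3}m_0\|f-\bar f\|_{L^2(B)}^2\qquad(f\in\A_\Lambda).
\end{equation}
The minimizer is continuous on $\overline B$ and satisfies
\[
\bar f=-\frac{\sgn\cD^0}{2},\qquad
\cD^0(p)=D^0(p)-\frac{\alpha}{2\pi^2}\int_B\frac{\bar f(q)}{|p-q|^2}\,dq .
\]
Moreover, $\cD^0$ is smooth in the open ball and has the form
\begin{equation}\label{shape}
\cD^0(p)=g_0(|p|)\beta+g_1(|p|)\,\alp\cdot\frac p{|p|},\qquad
g_0\ge m_0,\qquad t\le g_1(t)\le\frac{t\,g_0(t)}{m_0}.
\end{equation}
\end{theorem}

The last assertion is not needed for the thermodynamic limit, and is proved
separately in Section \ref{sec:shape}. We set $\cP^0_\mp=1/2\pm\bar f(-i\nabla)$.
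These are the negative and positive spectral projectors of $\cD^0$ on
$\gH_\Lambda$.

\subsection{The Bogoliubov--Dirac--Fock energy}

Write $Q^{++}=\cP^0_+Q\cP^0_+$, and similarly for the other blocks. On
\[
\cQ_\Lambda=\big\{Q\in\gS_2(\gH_\Lambda):\ -\cP^0_-\le Q\le\cP^0_+,\
Q^{++},Q^{--}\in\gS_1,\ \rho_Q\in\cC\big\}
\]
the BDF energy is
\[
\E^\phi_{\rm BDF}(Q)=\tr\cD^0(Q^{++}+Q^{--})-\alpha D(\rho_Q,n)
+\frac\alpha2D(\rho_Q,\rho_Q)-\frac\alpha2\iint\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy .
\]

\subsection{Thermodynamic limits}

\begin{theorem}[No external field]\label{thm:zero}
For every $L>0$, $\E^0_L$ has a unique minimizer $\gamma^0_L$. It is
translation-invariant, $\gamma_L^0=f_L(-i\nabla)$, and $\gamma^0_L+1/2$ is an
orthogonal projector. Furthermore
\[
\lim_{L\to\ii}\frac{E_L(0)}{L^3}=\min_{\A_\Lambda}\T,\qquad
\lim_{L\to\ii}\ \max_{k\in\Gamma_L}|f_L(k)-\bar f(k)|=0 .
\]
\end{theorem}

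\begin{theorem}[External field]\label{thm:ext}
Assume \eqref{hyp}. For every $L>0$, $\E^\phi_L$ has a minimizer $\gamma_L$ such
that $\gamma_L+1/2$ is an orthogonal projector. The BDF energy attains its
minimum on $\cQ_\Lambda$, and
\[
\lim_{L\to\ii}\big(E_L(\phi)-E_L(0)\big)=\min_{\cQ_\Lambda}\E^\phi_{\rm BDF}.
\]
For any choice of minimizers $\gamma_L$, every sequence $L\to\ii$ has a
subsequence along which $(\gamma_L-\gamma_L^0)(x,y)$ converges, uniformly on
compact subsets of $\R^6$, to the kernel of a minimizer $\bar Q$ of
$\E^\phi_{\rm BDF}$. If the $\gamma_L+1/2$ are projectors, so is $\bar Q+\cP^0_-$.
\end{theorem}

These are Theorems 4 and 6 of \cite{HLSo}, without the condition $\alpha<4/\pi$
and, in the first, without the condition that $L$ be large.

\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

We treat the boxes and the whole space together, letting $L\in(0,\ii]$. For finite
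$L$, put $h=2\pi/L$ and let $[p]$ be the point of $h\Z^3$ with
$p-[p]\in[-h/2,h/2)^3$. For $L=\ii$, put $[p]=p$. A \emph{step function} is a
function of $[p]$. Let
\[
\gH=L^2(\R^3,\C^4),\qquad B_L=\{p:[p]\in B\},\qquad
\gH_L=\{\text{step functions in $\gH$ vanishing off }B_L\},
\]
and let $I_L$ be the orthogonal projector onto $\gH_L$. We identify
$\gH_\Lambda$ with $\gH_\ii$ by the Fourier transform, and $\gH_\Lambda^L$ with
$\gH_L$ by $e_k\mapsto h^{-3/2}\one_{\{[p]=k\}}$. \emph{Operators on $\gH_L$ are
always extended by zero to $\gH$.} If $A\in\gS_2(\gH_L)$ has kernel
$\widehat A(p,q)$ on $\gH$, its kernel in position space is
\begin{equation}\label{kernel}
A(x,y)=(2\pi)^{-3}\iint\widehat A(p,q)\,e^{i[p]\cdot x-i[q]\cdot y}\,dp\,dq .
\end{equation}
As $L\to\ii$, the sets $B_L$ stay in a fixed ball, $\one_{B_L}\to\one_B$ a.e., and
$I_L\to I_\ii$ strongly.

With $w_\ii(\ell)=4\pi|\ell|^{-2}$, define
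\[
v_L(\ell)=\frac{\alpha\,w_L([\ell])}{2(2\pi)^3},\qquad
z_L(\ell)=(2\pi)^{3/2}\,\widehat n([\ell])\qquad\text{if }|[\ell]|\le2\Lambda,
\]
and $v_L=z_L=0$ otherwise. The function $v_L$ is non-negative and a.e.\ even. We
have $|\ell|\le2|[\ell]|$ when $[\ell]\ne0$, and $|\ell|\le h$ when $[\ell]=0$.
Hence $v_L\le C|\ell|^{-2}$ uniformly in $L$, and
\begin{equation}\label{vconv}
v_L\to v_\ii\ \text{ a.e.\ and in }L^1,\qquad
z_L\to z_\ii\ \text{ a.e.\ and boundedly.}
\end{equation}

Let $(\tau_\ell\psi)(p)=\psi(p-\ell)$. For $A,A'\in\gS_2(\gH_L)$ set
\[
r_A(\ell)=\int\tr\widehat A(p+[\ell],p)\,dp,\qquad
X_L(A',A)=\int v_L(\ell)\,\big\langle A',\tau_{[\ell]}A\tau_{[\ell]}^*
\big\rangle_{\gS_2}\,d\ell,
\]
and $X_L(A)=X_L(A,A)$. When $A$ is trace-class,
$r_A(\ell)=\tr(\tau_{[\ell]}^*A)$. Inserting the Fourier expansion of $W_L$ gives,
for self-adjoint $A$,
\begin{equation}\label{dict}
\frac\alpha2D_L(\rho_A,\rho_A)-\alpha D_L(\rho_A,n_L)
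=\int v_L\big(|r_A-z_L|^2-|z_L|^2\big),
\end{equation}
and, for any $A$,
\begin{equation}\label{dict2}
\frac\alpha2\iint|A(x,y)|^2W_L(x-y)\,dx\,dy=X_L(A).
\end{equation}
Both hold for $L=\ii$ with $D$, $n$ and $1/|x|$ in place of $D_L$, $n_L$ and
$W_L$. Thus $X_L$ is a non-negative Hermitian form on $\gS_2(\gH_L)$, of norm at
most $\int v_L$.

\begin{lemma}\label{lem:weak}
Let $L\to\ii$, and let $A_L\in\gS_2(\gH_L)$ converge weakly to $A$ in
$\gS_2(\gH)$.
\begin{enumerate}
\item[(i)] $r_{A_L}\wto r_A$ in $L^2(\R^3)$, and $A_L(x,y)\to A(x,y)$ uniformly on
compact sets.
\item[(ii)] If $A'_L\in\gS_2(\gH_L)$ converges to $A'$ in norm, then
$X_L(A_L,A'_L)\to X_\ii(A,A')$.
\item[(iii)] If $a_L,b_L\in\gH_L$, with $a_L\wto0$ and $b_L$ convergent in norm,
then $X_L(|b_L\rangle\langle a_L|)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Cauchy--Schwarz, $\|r_{A_L}\|_{L^2}^2\le4|B_L|\,\|A_L\|_2^2$. For
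$\chi\in C_c(\R^3)$,
\[
\int\chi([\ell])\,r_{A_L}(\ell)\,d\ell
=\iint\chi([p]-[q])\tr\widehat{A_L}(p,q)\,dp\,dq\longrightarrow\int\chi\,r_A,
\]
because the $\widehat{A_L}$ converge weakly in $L^2$ and vanish off a fixed
bounded set. This gives the first claim. For the same reason, \eqref{kernel}
yields $A_L(x_L,y_L)\to A(x,y)$ whenever $(x_L,y_L)\to(x,y)$, which gives the
second.

(ii) For each $\ell$, $\tau_{[\ell]}A'_L\tau_{[\ell]}^*\to\tau_\ell
A'\tau_\ell^*$ in $\gS_2$. Apply dominated convergence in $\ell$.

(iii) We have
\[
X_L(|b_L\rangle\langle a_L|)=\int v_L(\ell)\langle b_L,\tau_{[\ell]}b_L\rangle\;
r_{|a_L\rangle\langle a_L|}(\ell)\,d\ell .
\]
The product of the first two factors converges in $L^1$. The last factor is
uniformly bounded, and tends weakly to zero by (i), since
$|a_L\rangle\langle a_L|\wto0$ in $\gS_2$.
\end{proof}

Finally, let $P^-$ be an orthogonal projector, $P^+=1-P^-$, and
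$-P^-\le Q\le P^+$. Expanding $(P^-+Q)^2\le P^-+Q$ gives
\begin{equation}\label{BBHS}
Q^2\le P^+QP^+-P^-QP^- .
\end{equation}

\subsection{Proof of Theorems \ref{thm:free} and \ref{thm:zero}}

For $a\in\R^4$ let $\sigma(a)=a_0\beta+\sum_{j=1}^3a_j\alpha_j$. Then
$\sigma(a)^2=|a|^2$, $\tr\sigma(a)=0$, and $D^0(p)=\sigma(d(p))$ with
$d(p)=(m_0,p)$. We look for a step function $u_L:\R^3\to\R^4$, vanishing off
$B_L$, such that
\begin{equation}\label{scf}
u_{L,0}\ge0,\qquad u_L=\frac{G_L}{|G_L|}\ \text{ on }B_L,\qquad
G_L(p)=(d+v_L*u_L)([p]).
\end{equation}

\step{1}{Existence of a solution.}
If $|u|\le1$ and $u_0\ge0$, the zeroth component of $G=d+v_L*u$ is at least $m_0$.
For finite $L$, the map $u\mapsto G/|G|$ therefore sends the compact convex set
$\{(u(k))_{k\in\Gamma_L}:|u(k)|\le1,\ u_0(k)\ge0\}$ continuously into itself.
Brouwer's theorem gives a solution $u_L$.

From any sequence $L\to\ii$, extract a subsequence along which $u_L\wto u_\ii$
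weakly-$*$ in $L^\ii$. By \eqref{vconv}, $(v_L-v_\ii)*u_L\to0$ uniformly. The
functions $v_\ii*u_L$ are equicontinuous and converge pointwise. Hence
\begin{equation}\label{Gconv}
G_L\to G_\ii:=d+v_\ii*u_\ii\quad\text{uniformly on compact sets.}
\end{equation}
Since $G_{\ii,0}\ge m_0$, it follows that $u_L\to\one_BG_\ii/|G_\ii|$ a.e. So
$u_\ii$ solves \eqref{scf} for $L=\ii$.

\step{2}{The Hardy-type inequality.}
Given any solution of \eqref{scf}, put $\eps_L=|G_L|\ge m_0$.

\begin{lemma}\label{lem:hardy}
Let $L\in(0,\ii]$. If $\psi\in L^2(\R^3)$ is non-negative and vanishes off $B_L$,
then
\begin{equation}\label{hardy}
\iint v_L(\ell)\,\psi(p)\,\psi(p-[\ell])\,d\ell\,dp\le\int(\eps_L-m_0)\psi^2 .
\end{equation}
Consequently, for all $A\in\gS_2(\gH_L)$,
\begin{equation}\label{exch}
X_L(A)+m_0\|A\|_2^2\le\|\eps_L^{1/2}A\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $s=u_{L,0}$. On $B_L$ we have $0<s\le1$, and the zeroth component of
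\eqref{scf} reads
\[
\int v_L(\ell)\,s(p-[\ell])\,d\ell=\eps_L(p)s(p)-m_0 .
\]
Write $\psi=s\theta$, and use $2\theta(p)\theta(p')\le\theta(p)^2+\theta(p')^2$
and the evenness of $v_L$. The left side of \eqref{hardy} is at most
\[
\iint v_L(\ell)\,s(p)s(p-[\ell])\,\theta(p)^2\,d\ell\,dp
=\int(\eps_Ls^2-m_0s)\theta^2\le\int(\eps_L-m_0)\psi^2 .
\]
For \eqref{exch}, take $\psi(p)=\|\widehat A(p,\cdot)\|_{L^2}$ and apply
Cauchy--Schwarz in the second variable.
\end{proof}

\step{3}{Any solution is the unique minimizer.}
Put $f_L=-\sigma(u_L)/2$, and define on $\gH_L$ the multiplication operators
\[
\cP_L^\pm=\frac{1\pm\sigma(u_L)}2,\qquad
\cD^0_L=\sigma(G_L)=(D^0-2v_L*f_L)([\,\cdot\,])=\eps_L(\cP^+_L-\cP_L^-).
\]
The $\cP^\pm_L$ are complementary orthogonal projectors, and
$f_L=\cP_L^--1/2$.

Let first $L=\ii$, and let $f=f_\ii+\delta\in\A_\Lambda$. Then
$-\cP_\ii^-(p)\le\delta(p)\le\cP^+_\ii(p)$, so \eqref{BBHS} gives
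$\tr(\cD^0_\ii\delta)\ge\eps_\ii|\delta|^2$ pointwise. By \eqref{hardy} with
$\psi=|\delta|$,
\[
(2\pi)^3\big(\T(f)-\T(f_\ii)\big)=\int_B\tr(\cD^0_\ii\delta)
-\iint_{B^2} v_\ii(p-q)\tr[\delta(p)\delta(q)]\,dp\,dq\ge m_0\int_B|\delta|^2 .
\]
This proves Theorem \ref{thm:free} up to its last assertion, with $\bar f=f_\ii$,
$\cD^0=\cD^0_\ii$ and $\cP^0_\pm=\cP^\pm_\ii$. It also shows that \eqref{scf} has
only one solution for $L=\ii$.

Next, for $-\cP^-_L\le Q\le\cP_L^+$, put
$N_L(Q)=\cP_L^+Q\cP_L^+-\cP_L^-Q\cP_L^-$ and
\begin{equation}\label{F}
\F_L(Q)=\tr\big(\eps_LN_L(Q)\big)-X_L(Q)
+\int v_L\big(|r_Q-z_L|^2-|z_L|^2\big).
\end{equation}
By \eqref{dict} and \eqref{dict2}, $\F_\ii=\E^\phi_{\rm BDF}$ on $\cQ_\Lambda$.
For finite $L$, let $\gamma_L^0=f_L(-i\nabla)$. The states are exactly the
operators $\gamma_L^0+Q$ with $Q$ as above. We have $\rho_{\gamma^0_L}=0$ and
$\tr(D^0Q)-2X_L(Q,\gamma^0_L)=\tr(\cD^0_LQ)=\tr(\eps_LN_L(Q))$. Therefore
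\begin{equation}\label{diff}
\E_L^\phi(\gamma_L^0+Q)-\E_L^0(\gamma_L^0)=\F_L(Q).
\end{equation}
By \eqref{BBHS} and \eqref{exch},
\begin{equation}\label{coer}
\F_L(Q)\ge m_0\|Q\|_2^2-\int v_L|z_L|^2 .
\end{equation}
Taking $n=0$ shows that $\gamma_L^0$ is the unique minimizer of $\E^0_L$.

\step{4}{The limit.}
As $u_\ii$ is unique, \eqref{Gconv} holds without passing to a subsequence. This
gives $\max_{\Gamma_L}|f_L-\bar f|\to0$. From
$\tr\sigma(a)\sigma(b)=4\,a\cdot b$ we find
\[
\frac{E_L(0)}{L^3}=-(2\pi)^{-3}\int_{B_L}u_L(p)\cdot\big(d([p])+G_L(p)\big)\,dp,
\]
and the same expression with $L=\ii$ equals $\T(\bar f)$. Dominated convergence
completes the proof of Theorem \ref{thm:zero}.\qed

\medskip

From now on we regard $\eps_L^{\pm1/2}$, like $\cP_L^\pm$ and $\cD_L^0$, as
operators on $\gH_L$ extended by zero. By \eqref{Gconv}, these self-adjoint
operators are uniformly bounded for $L\ge1$, and
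\begin{equation}\label{strong}
\cP_L^\pm\to\cP_\ii^\pm,\qquad\cD^0_L\to\cD^0_\ii,\qquad
\eps_L^{\pm1/2}\to\eps_\ii^{\pm1/2}\qquad\text{strongly on }\gH .
\end{equation}

\subsection{Proof of Theorem \ref{thm:ext}}

By \eqref{diff}, $E_L(\phi)-E_L(0)=\min\F_L$ for finite $L$.

\step{1}{A projector minimizes $\E^\phi_L$.}
The direct and exchange energies of a rank-one operator $|\psi\rangle\langle\psi|$
cancel, so $t\mapsto\E_L^\phi(\gamma+t|\psi\rangle\langle\psi|)$ is affine. If
$\gamma$ is a minimizer and $\psi$ is an eigenvector with eigenvalue in
$(-1/2,1/2)$, this function has a local minimum at $t=0$ and is thus constant. We
may then move the eigenvalue to $1/2$. After finitely many such moves,
$\gamma+1/2$ is a projector.

\step{2}{Finite-rank states suffice in the whole space.}
Here $L=\ii$, and we omit this index. On $B$, the function $G-d$ coincides with
the Fourier transform of $\alpha\check u(x)/(2|x|)$. We have
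$|e^{i\ell\cdot x}-1|\le|\ell||x|$, and $a\mapsto a/|a|$ is Lipschitz on
$\{|a|\ge m_0\}$. So Plancherel's theorem gives
\[
\int_{B\cap(B-\ell)}|u(p+\ell)-u(p)|^2\,dp\le C|\ell|^2 .
\]
Let $A=\cP^+A\cP^-\in\gS_2$. Since $\cP^-(p)\cP^+(p)=0$,
\[
\tr\widehat A(p+\ell,p)
=\tr\Big[\cP^-(p)\big(\cP^+(p+\ell)-\cP^+(p)\big)\widehat A(p+\ell,p)\Big].
\]
Hence $|r_A(\ell)|^2\le C|\ell|^2\int|\widehat A(p+\ell,p)|^2dp$, that is,
$\int|r_A|^2|\ell|^{-2}d\ell\le C\|A\|_2^2$. For a trace-class $A$ we simply use
$|r_A|\le\|A\|_1\one_{\{|\ell|\le2\Lambda\}}$. Thus, for self-adjoint $Q$,
\begin{equation}\label{dens}
D(\rho_Q,\rho_Q)^{1/2}\le C\big(\|Q^{++}\|_1+\|Q^{--}\|_1+\|Q^{+-}\|_2\big).
\end{equation}
The condition $\rho_Q\in\cC$ in $\cQ_\Lambda$ is therefore automatic, and $\F_\ii$
is continuous for the norm on the right of \eqref{dens}.

Let $\Pi_j$ be finite-rank orthogonal projectors that commute with $\cP^\pm$ and
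increase to $I_\ii$. If $Q\in\cQ_\Lambda$, then $\Pi_jQ\Pi_j\in\cQ_\Lambda$, and
$\Pi_jQ\Pi_j\to Q$ in that norm. So $\inf_{\cQ_\Lambda}\F_\ii$ can be computed on
finite-rank operators.

\step{3}{Upper bound.}
Let $Q\in\cQ_\Lambda$ have finite rank, and put
\[
Q_L=T_LQT_L^*,\qquad T_L=\cP_L^+\cP^+_\ii+\cP_L^-\cP^-_\ii .
\]
Since $T_L\cP_\ii^\pm T_L^*=\cP_L^\pm\cP_\ii^\pm\cP_L^\pm\le\cP_L^\pm$, we have
$-\cP_L^-\le Q_L\le\cP_L^+$. By \eqref{strong}, $T_L\to I_\ii$ strongly, so
$Q_L\to Q$ in trace norm. Hence $\tr(\cD_L^0Q_L)\to\tr(\cD^0Q)$ and
$X_L(Q_L)\to X_\ii(Q)$, while $r_{Q_L}(\ell)=\tr(\tau_{[\ell]}^*Q_L)\to r_Q(\ell)$
pointwise and boundedly. With \eqref{vconv} this gives $\F_L(Q_L)\to\F_\ii(Q)$.
By Step 2,
\begin{equation}\label{upper}
\limsup_{L\to\ii}\ \min\F_L\le\inf_{\cQ_\Lambda}\F_\ii .
\end{equation}

\step{4}{Lower bound.}
Now let $Q_L=\gamma_L-\gamma_L^0$ be any minimizer of $\F_L$, and put
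\[
S_L=\eps_L^{1/2}Q_L,\qquad M_L=\eps_L^{1/2}N_L(Q_L)\eps_L^{1/2}\ge S_LS_L^* ,
\]
where the inequality is \eqref{BBHS}. Since $\F_L(Q_L)\le\F_L(0)=0$,
\eqref{coer} shows that $Q_L$ is bounded in $\gS_2$. Then $X_L(Q_L)$ is bounded,
and by \eqref{F} so are $\tr M_L$ and $\int v_L|r_{Q_L}-z_L|^2$.

From any sequence $L\to\ii$, extract a subsequence along which $Q_L\wto\bar Q$ in
$\gS_2(\gH)$. By \eqref{strong}, $\bar Q$ acts on $\gH_\ii$ and
$-\cP_\ii^-\le\bar Q\le\cP_\ii^+$. Also $S_L\wto S:=\eps_\ii^{1/2}\bar Q$ in
$\gS_2$, and $M_L\to M:=\eps_\ii^{1/2}N_\ii(\bar Q)\eps_\ii^{1/2}$ in the weak
operator topology. By Fatou's lemma $M$ is trace-class, so
$\bar Q\in\cQ_\Lambda$.

We start with the direct term. The functions $\sqrt{v_L}\,(r_{Q_L}-z_L)$ are
bounded in $L^2$. By Lemma \ref{lem:weak}(i) and \eqref{vconv}, they converge to
$\sqrt{v_\ii}\,(r_{\bar Q}-z_\ii)$ when tested against bounded functions, hence
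weakly in $L^2$. Therefore
\begin{equation}\label{direct}
\liminf\int v_L\big(|r_{Q_L}-z_L|^2-|z_L|^2\big)
\ge\int v_\ii\big(|r_{\bar Q}-z_\ii|^2-|z_\ii|^2\big).
\end{equation}

For the exchange term, let $R_L=Q_L-I_L\bar QI_L$. In $\gS_2$ we have
$I_L\bar QI_L\to\bar Q$ and $R_L\wto0$, so Lemma \ref{lem:weak}(ii) gives
\[
X_L(Q_L)=X_\ii(\bar Q)+X_L(R_L)+o(1).
\]
Fix a finite-rank orthogonal projector
$\Pi=\sum_j|\xi_j\rangle\langle\xi_j|$ on $\gH$, and split $R_L=C_L+A_L$ in
$\gS_2(\gH_L)$, where
\[
C_L=\eps_L^{-1/2}\Pi\,\eps_L^{1/2}R_L
=\sum_j\big|\eps_L^{-1/2}\xi_j\big\rangle\big\langle R_L\eps_L^{1/2}\xi_j\big|,
\qquad A_L=\eps_L^{-1/2}\Pi^\perp\eps_L^{1/2}R_L .
\]
The vectors $\eps_L^{-1/2}\xi_j$ converge in norm, and
$R_L\eps_L^{1/2}\xi_j\wto0$. By Lemma \ref{lem:weak}(iii) and Cauchy--Schwarz for
the non-negative form $X_L$, we get $X_L(R_L)=X_L(A_L)+o(1)$. Next,
$\eps_L^{1/2}R_L-(S_L-S)\to0$ in $\gS_2$, so \eqref{exch} yields
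\begin{align*}
X_L(A_L)+m_0\|A_L\|_2^2&\le\|\Pi^\perp(S_L-S)\|_2^2+o(1)\\
&=\|\Pi^\perp S_L\|_2^2-\|\Pi^\perp S\|_2^2+o(1)\ \le\ \tr(\Pi^\perp M_L)+o(1).
\end{align*}
Since $\tr(\Pi M_L)\to\tr(\Pi M)$, we obtain
\[
\tr M_L-X_L(Q_L)\ge\tr(\Pi M)-X_\ii(\bar Q)+m_0\|A_L\|_2^2+o(1).
\]
Adding \eqref{direct}, we arrive at
\begin{equation}\label{lower}
\liminf\Big(\F_L(Q_L)-m_0\|A_L\|_2^2\Big)\ge\F_\ii(\bar Q)-\tr(\Pi^\perp M).
\end{equation}

\step{5}{Conclusion.}
The number $\tr(\Pi^\perp M)$ can be made arbitrarily small. So \eqref{upper} and
\eqref{lower} show that $\bar Q$ minimizes $\F_\ii=\E^\phi_{\rm BDF}$, and that
$\min\F_L\to\F_\ii(\bar Q)$ along the subsequence. The initial sequence was
arbitrary, so the energy shift converges as claimed. The convergence of the
kernels is Lemma \ref{lem:weak}(i).

Returning to \eqref{lower}, we now have
$m_0\limsup\|A_L\|_2^2\le\tr(\Pi^\perp M)$. For each $\psi\in\gH$,
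$C_L\psi\to0$ in norm, whence
$m_0\limsup\|R_L\psi\|^2\le\tr(\Pi^\perp M)\|\psi\|^2$. As $\Pi$ is arbitrary,
$\gamma_L+I_L/2=\cP_L^-+Q_L$ converges strongly to $\cP^0_-+\bar Q$. A strong
limit of orthogonal projectors is an orthogonal projector.\qed

\subsection{The shape of $\cD^0$}\label{sec:shape}

It remains to prove the last assertion of Theorem \ref{thm:free}. Let $L=\ii$,
and let $K$ be the operator on $B$ with kernel $v(p-q)$. Equation \eqref{scf}
reads $(\eps-K)u=d$. Its solution is unique, hence covariant under $O(3)$. This
gives the form of $\cD^0$ in \eqref{shape}, with $g_0\ge m_0$.

Let $H=\{p\in B:p_1>0\}$, and let $\psi$ be bounded and odd in $p_1$, with
$(\eps-K)\psi\ge0$ on $H$. We claim that $\psi\ge0$ and $K\psi\ge0$ on $H$. On
such odd functions, $K$ acts on $H$ through the kernel
$v(p-q)-v(p-\bar q)\in[0,v(p-q)]$, where $\bar q$ is the reflection of $q$. Let
$t\ge0$ be minimal with $\psi\ge-tu_0$ on $H$. Then, on $H$,
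\[
\eps\psi\ge K\psi\ge-tKu_0=-t(\eps u_0-m_0),\qquad\text{so}\qquad
\psi\ge-t\Big(1-\frac{m_0}{\sup_B\eps}\Big)u_0 .
\]
This forces $t=0$ and proves the claim.

Taking $\psi=u_1$ gives $G_1\ge p_1$ on $H$, that is, $g_1(|p|)\ge|p|$. For
$\psi=p_1u_0-m_0u_1$ we compute
\[
(\eps-K)\psi(p)=\frac{\alpha}{4\pi^2}\int_B\frac{p_1-q_1}{|p-q|^2}\,u_0(q)\,dq .
\]
This is the first component of a radial vector field whose divergence is
$Ku_0\ge0$. By Gauss's theorem it is non-negative on $H$. The claim then gives
$m_0g_1(|p|)\le|p|\,g_0(|p|)$.

Finally, $K$ is a multiple of $(-\Delta_p)^{-1/2}$, whose kernel is smooth off the
diagonal. If $u\in H^k_{\rm loc}$ in the open ball, then $G=d+Ku$ belongs to
$H^{k+1}_{\rm loc}$ there, and so does $u=G/|G|$, since $|G|$ is bounded above and
below. Smoothness follows by induction.\qed

\begin{remark}\rm
Smoothness up to the boundary, as stated in \cite[Theorem 1]{HLSo}, fails for
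$\alpha>0$. If $\cD^0$ were Lipschitz on $B$, so would be $u_0$, with a constant
boundary value $c>0$. Differentiating $G_0=m_0+Ku_0$ would give
\[
\nabla G_0(p)=O(1)-\frac{\alpha c}{4\pi^2\Lambda}\int_{|q|=\Lambda}
\frac{q\,dS(q)}{|p-q|^2},
\]
which diverges logarithmically as $|p|\uparrow\Lambda$. The proof of Theorem
\ref{thm:ext} above uses only the continuity of $\cD^0$ and the $H^1$-type bound
of its Step 2.
\end{remark}

\end{document}
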